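\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\frac d2}

\begin{document}

\title{A short proof of the relaxation limit from a damped one-velocity
Baer--Nunziato model to a Kapila model}
\author{Claude}
\date{Autonomous unpublished manuscript}
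\maketitle

\begin{abstract}
Burtea, Crin-Barat and Tan proved that the damped one-velocity Baer--Nunziato
system has global solutions near equilibrium, with bounds in critical Besov
spaces that are uniform in the relaxation parameter $\nu$, and that these
solutions converge to solutions of the Kapila system. We give a short proof of
their results. A single Lyapunov functional serves for all frequencies. The
integrability in time of the velocity and of the viscous force, previously the
object of separate estimates, follows from the inequality between arithmetic
and geometric means. The two-dimensional case needs no special treatment, and
the convergence rate improves from $\nu^{1/2}$ to $\nu^{3/4}$ in the same norms.
\end{abstract}

\section{Introduction}

\subsection{Motivations}

In the two-phase model of Baer and Nunziato \cite{BN}, each phase has its own
pressure, and the volume fractions evolve so as to reduce the gap between the
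two. In the reduced model of Kapila et al.\ \cite{Kap} the pressures are equal.
The second model should therefore be the limit of the first when the relaxation
time vanishes. For the one-velocity system derived in \cite{BBL}, this time is
the viscosity of the mixture, so that the limit is also an inviscid one.

In the presence of a drag force, Burtea, Crin-Barat and Tan \cite{BCT} justified
this limit globally in time. The main difficulty is that the mass fraction is
transported without any damping. To control it one needs the gradient of the
velocity to be integrable in time, uniformly in the relaxation parameter. Our
purpose is to show that one energy inequality provides this information,
together with nearly everything else that the proof requires.

\subsection{Presentation of the models and main results}

Let $d\ge2$. The unknowns are the volume fractions $\alpha_\pm$, the densities
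$\rho_\pm$ and the velocity $u$, defined on $\R_+\times\R^d$. We write
\[
P_\pm=A_\pm\rho_\pm^{\gamma_\pm},\qquad
\rho=\alpha_+\rho_++\alpha_-\rho_-,\qquad
P=\alpha_+P_++\alpha_-P_-,\qquad Y=\frac{\alpha_+\rho_+}{\rho},
\]
where $A_\pm>0$ and $\gamma_+>\gamma_-\ge1$. With $D_t=\partial_t+u\cdot\nabla$
and $\cA=\mu\Delta+(\mu+\lambda)\nabla\dv$, the Baer--Nunziato system is
\begin{equation}\tag{$BN$}\label{BN}
\left\{\begin{aligned}
&D_t\alpha_\pm=\pm\frac{\alpha_+\alpha_-}{\nu}(P_+-P_-),\\
&\partial_t(\alpha_\pm\rho_\pm)+\dv(\alpha_\pm\rho_\pm u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\nabla P+\eta\rho u=0.
\end{aligned}\right.
\end{equation}
We always assume that
\[
\mu\ge0,\qquad \mu+\lambda\ge0,\qquad 0<\nu:=2\mu+\lambda\le1,\qquad \eta\ge1,
\]
and that the initial volume fractions add up to $1$ (see however
Remark~\ref{rem:sum}). The formal limit as $\nu\to0$ is the Kapila system
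\begin{equation}\tag{$K$}\label{K}
\left\{\begin{aligned}
&\alpha_++\alpha_-=1,\qquad P_+=P_-,\\
&\partial_t(\alpha_\pm\rho_\pm)+\dv(\alpha_\pm\rho_\pm u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P+\eta\rho u=0.
\end{aligned}\right.
\end{equation}
We fix a constant state with $\bar\alpha_\pm\in(0,1)$, $\bar\rho_\pm>0$ and
\[
\bar\alpha_++\bar\alpha_-=1,\qquad
A_+\bar\rho_+^{\gamma_+}=A_-\bar\rho_-^{\gamma_-}=:\bar P .
\]
A bar denotes a value at this state. Unless otherwise stated, positive constants
such as $c$, $C$, $\delta$ depend only on $d$, $A_\pm$, $\gamma_\pm$ and this
state. In particular they do not depend on $\mu$, $\lambda$, $\eta$ or time. We
denote by $B^s$ the homogeneous Besov space $\dot B^s_{2,1}(\R^d)$, and we set
\[
X=B^{\hd-1}\cap B^{\hd+1},\qquad
\mathcal X_0=\|(\alpha_{\pm0}-\bar\alpha_\pm,\rho_{\pm0}-\bar\rho_\pm,u_0)\|_X .
\]
The main result is the following uniform existence theorem.

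\begin{theorem}\label{th:BN}
There exist $c_1,C>0$ such that, if $\mathcal X_0\le c_1/\eta$, then System
\eqref{BN} has a unique global solution with
$(\alpha_\pm-\bar\alpha_\pm,\rho_\pm-\bar\rho_\pm,u)\in\cC(\R_+;X)$. It satisfies
\begin{multline*}
\|(\alpha_\pm-\bar\alpha_\pm,\rho_\pm-\bar\rho_\pm,u)\|_{L^\infty(\R_+;X)}
+\|u\|_{L^1(\R_+;B^{\hd}\cap B^{\hd+1})}\\
+\frac1\nu\|P_+-P_-\|_{L^1(\R_+;B^{\hd-1}\cap B^{\hd})}\le C\mathcal X_0 .
\end{multline*}
\end{theorem}

The same proof applies to the limit system.

\begin{theorem}\label{th:K}
If $\mathcal X_0\le c_1/\eta$ and $P_{+0}=P_{-0}$, then System \eqref{K} has a
unique global solution with
$(\alpha_\pm-\bar\alpha_\pm,\rho_\pm-\bar\rho_\pm,u)\in\cC(\R_+;X)$. This
perturbation is bounded in $X$, and
\[
\rho_\pm-\bar\rho_\pm\in L^1(\R_+;B^{\hd+1}),\qquad
u\in L^1(\R_+;B^{\hd}\cap B^{\hd+1}).
\]
\end{theorem}

Finally, the two families of solutions can be compared.

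\begin{theorem}\label{th:rate}
Let $\theta=\frac12$ and $d\ge2$, or $\theta=1$ and $d\ge3$, and put
$s=\hd-1-\theta$. Let $(\alpha^\nu_\pm,\rho^\nu_\pm,u^\nu)$ and
$(\alpha_\pm,\rho_\pm,u)$ be solutions given by Theorems \ref{th:BN} and
\ref{th:K} respectively, and assume that
\[
e_0:=\|(Y_0^\nu-Y_0,\,P^\nu_{\pm0}-P_{\pm0},\,u_0^\nu-u_0)\|_{B^s\cap B^{s+1}}
<\infty .
\]
Then, with a constant $C_\eta$ that may also depend on $\eta$,
\begin{multline*}
\|(\alpha^\nu_\pm-\alpha_\pm,\rho^\nu_\pm-\rho_\pm,u^\nu-u)\|_{L^\infty(\R_+;B^{s+1})}
+\|\rho^\nu_\pm-\rho_\pm\|_{L^2(\R_+;B^{s+1})}\\
+\|u^\nu-u\|_{L^1(\R_+;B^{s+1})}\le C_\eta\bigl(e_0+\nu^{\frac{1+\theta}2}\bigr).
\end{multline*}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{BCT}. The last of those is
the bound $C\sqrt\nu$ for $\theta=\frac12$, $d\ge3$ and $e_0\le C\sqrt\nu$, under
one more condition on the data. We only use that $-\cA$ is a Fourier multiplier
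whose symbol is symmetric and lies between $0$ and $\nu|\xi|^2$. The case
$\cA=0$ is thus included.
\end{remark}

\subsection{A short review of related results}

The use of a cross term to transfer dissipation to undamped components goes back
to Shizuta and Kawashima \cite{SK} and was systematized by Beauchard and Zuazua
\cite{BZ}. Danchin \cite{Dan} applied it to dyadic blocks, in Besov norms with
different indices at low and high frequencies. For partially dissipative
hyperbolic systems, Crin-Barat and Danchin \cite{CD} combined it with a
\emph{damped mode}, an auxiliary unknown whose equation yields the integrability
in time of the dissipated components.

The proof in \cite{BCT} follows this line. It uses a functional with constant
coefficients for low frequencies and one with variable coefficients for high
frequencies, and then returns to a damped transport equation and to a Lam\'e
system to obtain the missing bounds. Its stability estimate requires a
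logarithmic argument when $d=2$. Crin-Barat, Shou and Tan \cite{CST} treated the
case $\cA=0$, $\nu\eta\le1$, again with separate analyses of the two frequency
regimes and with an effective flux. Their smallness condition is independent of
$\eta$, a refinement that we do not pursue.

The unknowns that we use are due to Burtea, Crin-Barat and Gonin-Joubert
\cite[Section~2]{BCG1}. They introduced them in dimension one, for general
pressure laws and without drag or viscosity, and obtained local results that are
uniform in $\nu$ and a global result for fixed $\nu$. For a model with
temperatures, the same authors \cite{BCG2} obtained, locally in time, a
convergence rate of order one at the cost of two derivatives. The case
$\theta=1$ of Theorem~\ref{th:rate} is a global counterpart of this for
\eqref{BN}.

\subsection{Strategy of proof}

In the unknowns of \cite{BCG1}, System \eqref{BN} is System \eqref{K} with a
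force in the momentum equation, coupled to one relaxation equation. Three
observations then shorten the analysis.

The first and main one concerns integrability in time. Up to remainders, the
Lyapunov functional $\cL_j$ of the $j$-th dyadic block satisfies
\[
\tfrac12\tfrac{d}{dt}\cL_j^2+c\,(\zeta_j^2\cL_j^2+D_j^2)\le0,
\]
where $\zeta_j^2$ is the decay rate of the block and $D_j^2$ is the physical
dissipation. It is customary to drop $D_j^2$ before dividing by $\cL_j$. We keep
it, and use
\[
\zeta_j^2\cL_j^2+D_j^2\ge2\zeta_j\cL_jD_j .
\]
After division, $\zeta_jD_j$ is seen to be integrable in time. This gives the
required bound on $u$. It also shows that the viscous force and the pressure gap
are $O(\sqrt\nu)$ at the top level of regularity. No damped mode and no estimate
for the Lam\'e system are needed.

Second, all the remainders are commutators, and one commutator estimate covers
low and high frequencies together. Hence a single functional suffices.

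Third, the resulting linear estimate is valid for negative indices as well. It
gives one stability lemma, for all $d\ge2$, which yields the convergence of the
approximate solutions, uniqueness and the relaxation rate.

\medskip
Section~\ref{sec:besov} collects the facts on Besov spaces that we need. In
Section~\ref{sec:ref} we change unknowns, state the linear estimate and reduce
Theorem~\ref{th:BN} to Theorem~\ref{th:U}. These two statements are proved in
Sections \ref{sec:lin} and \ref{sec:proof}. Section~\ref{sec:limit} deals with
the relaxation limit, and the Appendix contains two elementary proofs.

\section{A primer on Besov spaces}\label{sec:besov}

Let $(\ddj)_{j\in\mathbb Z}$ be a homogeneous Littlewood--Paley decomposition, as
in \cite[Chapter~2]{BCD}. We write $f_j=\ddj f$, and we denote by $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ the norm and the inner product of $L^2(\R^d)$. Thus
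$\|f\|_{B^s}=\sum_j2^{js}\|f_j\|$. Put
\[
\ell_j=\min(1,2^j),\qquad h_j=\max(1,2^j),\qquad\text{so that}\quad\ell_jh_j=2^j,
\]
and
\[
\|f\|_{s,\sigma}=\sum_j\ell_j^sh_j^\sigma\|f_j\|,\qquad
\|f\|_{\widetilde L^\infty_T(s,\sigma)}=\sum_j\ell_j^sh_j^\sigma\sup_{[0,T]}\|f_j\| .
\]
The norm $\|f\|_{s,\sigma}$ is nonincreasing in $s$ and nondecreasing in
$\sigma$. It is log-convex in $(s,\sigma)$ by H\"older's inequality, and
$\|\nabla f\|_{s,\sigma}\simeq\|f\|_{s+1,\sigma+1}$. For $s\le\sigma$ it is a norm
on $B^s\cap B^\sigma$, and we take $\|\cdot\|_X=\|\cdot\|_{\hd-1,\hd+1}$. Recall
that $B^{\hd}\hookrightarrow\cC_b$, so that $X\hookrightarrow\cC^1_b$. Only
finitely many indices will be used, and we do not track the dependence of the
constants on them.

We take for granted the classical product and composition laws; see
\cite[Chapter~2]{BCD} and \cite[Chapter~5]{RS}.

\begin{proposition}\label{prop:prod}
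If $s_1,s_2\le\hd$ and $s_1+s_2>0$, then
\begin{equation}\label{prod}
\|fg\|_{B^{s_1+s_2-\hd}}\le C\|f\|_{B^{s_1}}\|g\|_{B^{s_2}} .
\end{equation}
If $s>0$, then
$\|fg\|_{B^s}\le C(\|f\|_{L^\infty}\|g\|_{B^s}+\|g\|_{L^\infty}\|f\|_{B^s})$.
If moreover $G:\R^n\to\R$ is smooth, then $\|G(f)-G(0)\|_{B^s}\le C\|f\|_{B^s}$,
where $C$ depends on $G$ and on a bound for $\|f\|_{L^\infty}$.
\end{proposition}

Let $E$ be either $X$ or $B^s$ with $-\hd<s\le\hd$. By
Proposition~\ref{prop:prod}, multiplication by $G(f)$ is bounded on $E$ when $G$
is smooth and $f\in X$. Writing $G(f)-G(g)=H(f,g)(f-g)$ with $H$ smooth, we obtain
\begin{equation}\label{comp}
\|G(f)-G(g)\|_E\le C\|f-g\|_E\qquad\text{for $f,g$ in a bounded subset of }X .
\end{equation}
The next statement is proved in the Appendix.

\begin{proposition}\label{prop:comm}
Assume that
\begin{equation}\label{range}
-\tfrac d2<s\le\tfrac d2-1,\qquad s\le\sigma\le s+2 .
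\end{equation}
Then, for $\phi\in X$,
\begin{align}
\sum_j\ell_j^sh_j^\sigma\|[\phi,\ddj]f\|&\le C\|\phi\|_X\|f\|_{s+1,\sigma-1},
\label{com1}\\
\sum_j\ell_j^sh_j^\sigma\|[\phi,\ddj]\nabla f\|
&\le C\|\phi\|_{B^{\hd+1}}\|f\|_{s,\sigma}.\label{com2}
\end{align}
\end{proposition}

\section{A reformulation of System \texorpdfstring{\eqref{BN}}{(BN)}}\label{sec:ref}

\subsection{Change of unknowns}

Since $D_t(\alpha_++\alpha_-)=0$, we have $\alpha_-=1-\alpha_+$. Let
$\varrho_\pm(p)=(p/A_\pm)^{1/\gamma_\pm}$ be the inverse pressure laws. Following
\cite{BCG1}, we define the \emph{equilibrium pressure} $\Pi$ by
\begin{equation}\label{Pi}
\tau:=\frac1\rho=\frac{Y}{\varrho_+(\Pi)}+\frac{1-Y}{\varrho_-(\Pi)} .
\end{equation}
As a function of $\Pi$, the right-hand side decreases from $+\infty$ to $0$ with
nonzero derivative. Hence $\Pi$ is a smooth function of $(\rho,Y)$, and
$(\alpha_+,Y,\Pi)$ can replace $(\alpha_+,\rho_+,\rho_-)$ as coordinates. The
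quantities $\beta_\pm=\alpha_\pm\rho_\pm/\varrho_\pm(\Pi)$ depend only on
$(Y,\Pi)$, and
\[
\beta_++\beta_-=1,\qquad P_\pm=\Pi\,(\beta_\pm/\alpha_\pm)^{\gamma_\pm}.
\]
The new unknowns are
\[
y=Y-\bar Y,\qquad r=\Pi-\bar P,\qquad w=P-\Pi .
\]
For fixed $(Y,\Pi)$, both $w$ and $P_+-P_-$ vanish at $\alpha_+=\beta_+$, and
\[
-\partial_{\alpha_+}w=\Lambda:=(\gamma_+-1)P_+-(\gamma_--1)P_-,\qquad
-\partial_{\alpha_+}(P_+-P_-)
=\frac{\gamma_+P_+}{\alpha_+}+\frac{\gamma_-P_-}{\alpha_-}>0 .
\]
Since $\bar\Lambda=(\gamma_+-\gamma_-)\bar P>0$, the triple $(y,r,w)$ is a system
of coordinates near the constant state, in which $\{w=0\}=\{P_+=P_-\}$. By
Taylor's formula there are smooth functions $\chi>0$ and $\chi_\pm$ of $(y,r,w)$
such that
\begin{equation}\label{chi}
P_+-P_-=\chi w,\qquad \rho_\pm=\varrho_\pm(\bar P+r)+\chi_\pm w .
\end{equation}

The two mass equations are equivalent to $D_tY=0$ and $D_t\tau=\tau\dv u$. By
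\eqref{Pi}, the latter becomes $D_t\Pi+a\dv u=0$, with $a$ given in \eqref{abk}
below. Viewing $P$ as a function of $\alpha_+$ and of the partial masses
$\alpha_\pm\rho_\pm$, we also find
\[
D_tP+(\gamma_+\alpha_+P_++\gamma_-\alpha_-P_-)\dv u+\Lambda D_t\alpha_+=0 .
\]
Therefore, near the constant state, \eqref{BN} is equivalent to
\begin{equation}\label{S}
\left\{\begin{aligned}
&D_ty=0,\\
&D_tr+a\dv u=0,\\
&D_tw+b\dv u+k\,\frac w\nu=0,\\
&D_tu+\tau(\nabla r+\nabla w-\cA u)+\eta u=0,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{abk}
a=\Pi\Bigl(\frac{\beta_+}{\gamma_+}+\frac{\beta_-}{\gamma_-}\Bigr)^{-1},\qquad
b=\gamma_+\alpha_+P_++\gamma_-\alpha_-P_--a,\qquad
k=\alpha_+\alpha_-\Lambda\chi .
\end{equation}
These computations are legitimate for solutions in $\cC([0,T];X)$, because the
equations show that the scalar unknowns are then $\cC^1$ in $(t,x)$.

The numbers $\bar a$, $\bar k$, $\bar\tau$ are positive. So is $\bar b$, because
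$\bar b/\bar P$ is the difference between the arithmetic and the harmonic means of
$\gamma_+\ne\gamma_-$ with weights $\bar\alpha_\pm$. (This is the
subcharacteristic condition of relaxation theory \cite{CLL}.) Note that
\emph{$a$ and $\tau$ do not depend on $w$}. After a modification away from the
origin, we may regard $a,b,k,\tau$ as smooth functions of $(y,r,w)\in\R^3$ that
still have these properties.

\begin{remark}\label{rem:sum}
Theorem~\ref{th:BN} remains true if $\alpha_{+0}+\alpha_{-0}\not\equiv1$. The sum
$\varsigma=\alpha_++\alpha_-$ is transported, so one takes
$y=(Y-\bar Y,\varsigma-1)$ and defines $\Pi$ by
$\varsigma/\rho=Y/\varrho_+(\Pi/\varsigma)+(1-Y)/\varrho_-(\Pi/\varsigma)$. Then
$w=P-\Pi$ again vanishes exactly where $P_+=P_-$, and one obtains \eqref{S} with
the same $\bar a,\bar b,\bar k,\bar\tau$. The number of components of $y$ plays no
role in what follows.
\end{remark}

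\subsection{Elements of proof for Theorem \ref{th:BN}}

We write $U=(y,r,w,u)$ and $Z=(r,w,u)$. Given $V=(V^\flat,v)$ with values in
$\R^3\times\R^d$, set
\[
\cM(V)U=v\cdot\nabla U+\Bigl(0,\ a\dv u,\ b\dv u+k\frac w\nu,\
\tau(\nabla r+\nabla w-\cA u)+\eta u\Bigr),
\]
where $a,b,k,\tau$ are evaluated at $V^\flat$. System \eqref{S} is
$\partial_tU+\cM(U)U=0$. We shall study the linear system
\begin{equation}\label{L}
\partial_tU+\cM(V)U+\eps\Delta^2U=g,\qquad\eps\ge0,
\end{equation}
in which the term $\eps\Delta^2U$ only serves to construct solutions. For a small
$\delta\in(0,1]$, we say that $V\in\cC([0,T];X)$ is \emph{admissible} if
\begin{equation}\label{adm}
\eta\|V\|_{L^\infty_T(X)}+\int_0^T\Gamma_V\,dt\le\delta,\qquad
\Gamma_V:=\|v\|_{\hd,\hd+1}+\|\partial_tV^\flat\|_{L^\infty}.
\end{equation}
The dissipation is measured by
\begin{align*}
\cD_{s,\sigma}(U)={}&\|u\|_{s+1,\sigma}+\frac1\nu\|w\|_{s,\sigma-1}
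+\frac1\eta\|Z\|_{s+2,\sigma}\\
&+\frac1{\sqrt{\eta\nu}}\bigl(\|w\|_{s+1,\sigma}+\|\cA u\|_{s,\sigma-1}\bigr)
+\eps\|\Delta^2U\|_{s,\sigma},
\end{align*}
and we abbreviate $\cD=\cD_{\hd-1,\hd+1}$. Apart from $\nabla y$, the variable
coefficients in $\cM(V)U$ only multiply components of
\[
\cF(U):=(\nabla Z,\ w/\nu,\ \cA u),
\]
and since $\nu\le1\le\eta$ we have
\begin{equation}\label{FD}
\|\cF(U)\|_{s+1,\sigma-1}\le C\eta\,\cD_{s,\sigma}(U).
\end{equation}

\begin{proposition}\label{prop:lin}
Assume \eqref{range}. If $\delta$ is small enough, the following holds. Let $V$ be
admissible, and let $U\in\cC([0,T];B^s\cap B^\sigma)$ solve \eqref{L}, with
$\|g\|_{s,\sigma}$ and $\|\cA u\|_{s+1,\sigma-1}$ in $L^1(0,T)$. Then
\begin{equation}\label{lin}
\|U\|_{\widetilde L^\infty_T(s,\sigma)}+\int_0^T\cD_{s,\sigma}(U)\,dt
\le C_0\Bigl(\|U(0)\|_{s,\sigma}+\int_0^T\|g\|_{s,\sigma}\,dt\Bigr).
\end{equation}
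\end{proposition}

From it we shall deduce the following result, where $\cD$ is taken with $\eps=0$.

\begin{theorem}\label{th:U}
There exists $c_0>0$ such that, if $\eta\|U_0\|_X\le c_0$, then System \eqref{S}
has a solution $U\in\cC(\R_+;X)$ with $U(0)=U_0$ and
\begin{equation}\label{glob}
\|U\|_{L^\infty(\R_+;X)}+\int_0^\infty\cD(U)\,dt\le C_0\|U_0\|_X .
\end{equation}
Any solution in $\cC([t_0,t_1];X)$ that equals $U$ at time $t_0$ equals $U$ on
$[t_0,t_1]$.
\end{theorem}

Theorem~\ref{th:BN} follows. Indeed, by \eqref{comp} the change of unknowns and
its inverse are Lipschitz on small balls of $X$, and by \eqref{chi}
\[
\|u\|_{\hd,\hd+1}+\nu^{-1}\|P_+-P_-\|_{\hd-1,\hd}\le C\cD(U).
\]
As for uniqueness, the set of times at which a second solution of \eqref{BN}
agrees with the first one is closed. For a short while after any such time, the
second solution stays in the domain of the coordinates $(y,r,w)$, and
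Theorem~\ref{th:U} shows that the two solutions still agree.

\section{Analysis of the linear system}\label{sec:lin}

We prove Proposition~\ref{prop:lin}, writing $\Gamma=\Gamma_V$. Applying $\ddj$ to
\eqref{L} gives
\begin{equation}\label{loc}
\partial_tU_j+\cM(V)U_j+\eps\Delta^2U_j=R_j:=g_j+[\cM(V),\ddj]U .
\end{equation}
The first component of the commutator is $[v,\ddj]\cdot\nabla y$. The others are
sums of terms $[G(V)-G(0),\ddj]f$, where $G$ is smooth and $f$ is a component of
$\cF(U)$. By Proposition~\ref{prop:comm} and \eqref{comp},
\begin{equation}\label{R}
\sum_j\ell_j^sh_j^\sigma\|R_j\|\le\|g\|_{s,\sigma}+C\Gamma\|y\|_{s,\sigma}
+C\|V\|_X\|\cF(U)\|_{s+1,\sigma-1}.
\end{equation}
By assumption, the right-hand side is integrable on $[0,T]$. In particular
$U_j\in W^{1,1}(0,T;L^2)$, which justifies the computations below. We shall bound
each block in terms of
\[
N_j:=\|U_j(0)\|+\int_0^T\|R_j\|\,dt .
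\]

\subsection{One functional for all frequencies}

Set $\zeta_j=\ell_j/\sqrt\eta\le1$ and
\[
D_j^2=\eta\|u_j\|^2+\frac1\nu\|w_j\|^2+\frac{2^{-2j}}\nu\|\cA u_j\|^2,\qquad
E_j=\bigl(\Gamma\|Z_j\|+\|R_j\|\bigr)\|Z_j\| .
\]
The matrix $S=\operatorname{diag}(a^{-1},b^{-1},\tau^{-1}I_d)$ is within $C\delta$
of a constant positive matrix $\bar S$, and
$\|\partial_tS+\dv(Sv)\|_{L^\infty}\le C\Gamma$. Take the inner product of the
last three equations of \eqref{loc} with $SZ_j$. The weights cancel the
coefficients of the coupling terms, which therefore add up to
\[
\langle\dv u_j,r_j+w_j\rangle+\langle\nabla(r_j+w_j),u_j\rangle=0 .
\]
The viscous term is $-\langle\cA u_j,u_j\rangle$. The symbol $M(\xi)$ of $-\cA$ is
symmetric with eigenvalues $\mu|\xi|^2$ and $\nu|\xi|^2$, and $0\le\mu\le\nu$.
Hence $M^2\le\nu|\xi|^2M$, and
\[
-\langle\cA u_j,u_j\rangle\ge c\,\nu^{-1}2^{-2j}\|\cA u_j\|^2 .
\]
Finally, for $\delta$ small,
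\[
\langle SZ_j,\Delta^2Z_j\rangle\ge\langle\bar S\Delta Z_j,\Delta Z_j\rangle
-C\delta2^{4j}\|Z_j\|^2\ge c\,2^{4j}\|Z_j\|^2 .
\]
After an integration by parts in the transport term, we obtain
\begin{equation}\label{en}
\frac12\frac d{dt}\langle SZ_j,Z_j\rangle
+c\bigl(D_j^2+\eps2^{4j}\|Z_j\|^2\bigr)\le CE_j .
\end{equation}

To recover dissipation for $r$, we use the classical cross term. Let $Q_j^r$ and
$Q_j^u$ be the $r$ and $u$ components of $R_j-v\cdot\nabla U_j-\eps\Delta^2U_j$.
Then
\begin{multline*}
\frac d{dt}\langle u_j,\nabla r_j\rangle+\int\tau|\nabla r_j|^2
=\int a(\dv u_j)^2
-\langle\tau\nabla w_j-\tau\cA u_j+\eta u_j,\nabla r_j\rangle\\
+\langle Q_j^u,\nabla r_j\rangle-\langle Q_j^r,\dv u_j\rangle .
\end{multline*}
Since $\nu\le1\le\eta$,
\[
\|\tau\nabla w_j-\tau\cA u_j+\eta u_j\|\le C(\sqrt\nu\,2^j+\sqrt\eta)D_j
\le C\sqrt\eta\,h_jD_j ,
\]
and the two terms containing $Q_j$ are at most
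$Ch_j^2(E_j+\eps2^{4j}\|Z_j\|^2)$. Dividing by $\eta h_j^2$, we see that
$I_j:=\eta^{-1}h_j^{-2}\langle u_j,\nabla r_j\rangle$ satisfies
\begin{equation}\label{cross}
\frac d{dt}I_j+c\,\zeta_j^2\|r_j\|^2\le C\zeta_j\|r_j\|D_j
+C\bigl(D_j^2+\eps2^{4j}\|Z_j\|^2+E_j\bigr).
\end{equation}
Young's inequality removes the first term on the right. As $|I_j|\le C\|Z_j\|^2$,
for a small constant $\kappa>0$ we have
\[
\cL_j^2:=\langle SZ_j,Z_j\rangle+2\kappa I_j\simeq\|Z_j\|^2 .
\]
Add $\kappa$ times \eqref{cross} to \eqref{en} and use
$\zeta_j^2(\|w_j\|^2+\|u_j\|^2)\le D_j^2$. For $\kappa$ small enough, this gives
\begin{equation}\label{lyap}
\frac12\frac d{dt}\cL_j^2
+c\bigl(\zeta_j^2\cL_j^2+D_j^2+\eps2^{4j}\cL_j^2\bigr)
\le C\bigl(\Gamma\cL_j+\|R_j\|\bigr)\cL_j .
\end{equation}

\subsection{The damping effects}

The key step is to write
\[
\zeta_j^2\cL_j^2+D_j^2\ge\bigl(\tfrac12\zeta_j^2\cL_j+\zeta_jD_j\bigr)\cL_j .
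\]
Inequality \eqref{lyap} can now be divided by $\cL_j$ (Lemma~\ref{lem:div}). The
term containing $\Gamma$ is absorbed because $\int_0^T\Gamma\le\delta$, and we get
\begin{equation}\label{block}
\sup_{[0,T]}\|Z_j\|
+\int_0^T\bigl(\zeta_j^2\|Z_j\|+\zeta_jD_j+\eps2^{4j}\|Z_j\|\bigr)\,dt\le CN_j .
\end{equation}
By the definition of $D_j$,
\begin{equation}\label{zD}
\ell_j\|u_j\|+\frac1{\sqrt{\eta\nu}}\bigl(\ell_j\|w_j\|+h_j^{-1}\|\cA u_j\|\bigr)
\le3\zeta_jD_j .
\end{equation}

Two terms of $\cD_{s,\sigma}$ and the bound on $y$ remain. Testing the equations
of $y_j$ and $w_j$ in \eqref{loc} against $y_j$ and $w_j$ gives
\begin{align*}
\frac12\frac d{dt}\|y_j\|^2+c\,\eps2^{4j}\|y_j\|^2
&\le C\bigl(\Gamma\|y_j\|+\|R_j\|\bigr)\|y_j\|,\\
\frac12\frac d{dt}\|w_j\|^2+\frac c\nu\|w_j\|^2
&\le C\bigl(\Gamma\|w_j\|+\|R_j\|+2^j\|u_j\|\bigr)\|w_j\| .
\end{align*}
Since $2^j=h_j\ell_j$, inequalities \eqref{block} and \eqref{zD} yield
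$\int_0^T2^j\|u_j\|\le Ch_jN_j$. By Lemma~\ref{lem:div} again,
\begin{equation}\label{yw}
\sup_{[0,T]}\|y_j\|
+\int_0^T\Bigl(\eps2^{4j}\|y_j\|+\frac{\|w_j\|}{\nu h_j}\Bigr)dt\le CN_j .
\end{equation}

\subsection{Completion of the proof of Proposition \ref{prop:lin}}

Let $\mathcal Y$ be the left-hand side of \eqref{lin}. Multiplying
\eqref{block}--\eqref{yw} by $\ell_j^sh_j^\sigma$ and summing over $j\in\mathbb Z$,
we obtain $\mathcal Y\le C\sum_j\ell_j^sh_j^\sigma N_j$, which is finite by
\eqref{R}. Then \eqref{R}, \eqref{FD} and \eqref{adm} give
\[
\mathcal Y\le C\Bigl(\|U(0)\|_{s,\sigma}+\int_0^T\|g\|_{s,\sigma}\,dt\Bigr)
+C\delta\,\mathcal Y ,
\]
and \eqref{lin} follows for $\delta$ small. \qed

\section{Proof of Theorem \ref{th:U}}\label{sec:proof}

\subsection{A stability estimate}

In the next lemma $\cD_{s,s+1}$ is taken with $\eps=0$, and $\delta$ is decreased
if necessary.

\begin{lemma}\label{lem:stab}
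Let $-\hd<s\le\hd-1$, and let $U,V\in\cC([0,T];X)$ satisfy
\[
\partial_tU+\cM(U)U=g_1,\qquad\partial_tV+\cM(V)V=g_2 .
\]
Assume that $V$ is admissible, that $W:=U-V\in\cC([0,T];B^s)$ and that
\begin{equation}\label{small}
\|U\|_{L^\infty_T(X)}+\int_0^T\|\cF(U)\|_{B^{\hd}}\,dt\le\delta .
\end{equation}
Then
\[
\sup_{[0,T]}\|W\|_{s,s+1}+\int_0^T\cD_{s,s+1}(W)\,dt
\le C\Bigl(\|W(0)\|_{s,s+1}+\int_0^T\|g_1-g_2\|_{s,s+1}\,dt\Bigr).
\]
\end{lemma}

\begin{proof}
We have
\[
\partial_tW+\cM(V)W=g_1-g_2-\bigl(\cM(U)-\cM(V)\bigr)U .
\]
The last term consists of $(u-v)\cdot\nabla y$ and of products $(G(U)-G(V))f$,
where $G$ is smooth and $f$ is a component of $\cF(U)$. By \eqref{prod} and
\eqref{comp},
\begin{align*}
\|(u-v)\cdot\nabla y\|_{s,s+1}
&\le C\|u-v\|_{B^{s+1}}\|\nabla y\|_{\hd-1,\hd}\le C\|U\|_X\,\cD_{s,s+1}(W),\\
\|(G(U)-G(V))f\|_{s,s+1}&\le C\|W\|_{s,s+1}\|\cF(U)\|_{B^{\hd}} .
\end{align*}
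Since $W\in\cC([0,T];B^s\cap B^{\hd+1})$ and $s+2\le\hd+1$, both
$\|\cA(u-v)\|_{s+1,s}$ and $\cD_{s,s+1}(W)$ are bounded on $[0,T]$. Thus
Proposition~\ref{prop:lin} applies with $\sigma=s+1$ and $\eps=0$, and
\eqref{small} allows us to absorb the two terms above.
\end{proof}

\subsection{Existence scheme}

For $\eps\in(0,1]$ we consider the semilinear parabolic problem
\begin{equation}\label{Se}
\partial_tU+\eps\Delta^2U=-\cM(U)U,\qquad U(0)=U_0 .
\end{equation}

\subsubsection*{First step: uniform estimates}

Let $\mathcal E_T$ be the space of those $U\in\cC([0,T];X)$ for which
\[
\|U\|_{\mathcal E_T}:=\|U\|_{L^\infty_T(X)}+\eps\|\Delta^2U\|_{L^1_T(X)}<\infty .
\]
Since $\|e^{-\eps t\Delta^2}f_j\|\le e^{-c\eps t2^{4j}}\|f_j\|$, the solution of
$\partial_tU+\eps\Delta^2U=F$ satisfies
$\|U\|_{\mathcal E_T}\le C(\|U_0\|_X+\|F\|_{L^1_T(X)})$. The space $X$ is an
algebra, $\cM$ has order two, and
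\[
\|\nabla U\|_X+\|\nabla^2U\|_X\le C\bigl(\|U\|_X+\|U\|_X^{1/2}\|\Delta^2U\|_X^{1/2}\bigr).
\]
Hence, for $T\le1$, the map $U\mapsto\cM(U)U$ is Lipschitz from the ball of radius
$R$ of $\mathcal E_T$ to $L^1_T(X)$, with constant $C(R,\eps,\nu,\eta)\sqrt T$. By
the contraction principle, \eqref{Se} has a maximal solution $U^\eps$, which is
global if it remains bounded in $X$. The quantity
\[
\cN_T:=\|U^\eps\|_{L^\infty_T(X)}+\int_0^T\cD(U^\eps)\,dt
\]
is finite and continuous in $T$ on the interval of existence.

As long as $\|U^\eps\|_X\le1$, the first three equations of \eqref{Se} give
\[
\Gamma_{U^\eps}\le C\Bigl(\|u^\eps\|_{\hd,\hd+1}+\frac1\nu\|w^\eps\|_{L^\infty}
+\eps\|\Delta^2U^\eps\|_{L^\infty}\Bigr)\le C\cD(U^\eps).
\]
Together with \eqref{FD}, this provides a constant $C_1\ge1$ such that
\begin{equation}\label{boot}
C_1\eta\,\cN_T\le\delta\quad\Longrightarrow\quad
U^\eps\text{ is admissible and satisfies \eqref{small} on }[0,T].
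\end{equation}
In that case Proposition~\ref{prop:lin}, with $V=U=U^\eps$ and $g=0$, gives
\begin{equation}\label{unif}
\|U^\eps\|_{\widetilde L^\infty_T(\hd-1,\hd+1)}+\int_0^T\cD(U^\eps)\,dt
\le C_0\|U_0\|_X .
\end{equation}
We may assume that $C_0\ge1$. Choose $c_0=\delta/(2C_0C_1)$. Then
$C_1\eta\cN_0\le\delta/2$, and $C_1\eta\cN_T\le\delta$ implies
$C_1\eta\cN_T\le\delta/2$. By continuity, $U^\eps$ is global, and \eqref{unif} and
the conclusion of \eqref{boot} hold for every $T$.

\subsubsection*{Second step: existence of a solution}

By interpolation,
$\|\Delta^2U\|_{\hd-1,\hd}\le C\|U\|_X^{1/4}\|\Delta^2U\|_X^{3/4}$. Thus
\eqref{unif} and H\"older's inequality give
\[
\int_0^T\|\eps\Delta^2U^\eps\|_{\hd-1,\hd}\,dt\le C(\eps T)^{1/4}.
\]
Apply Lemma~\ref{lem:stab} with $s=\hd-1$ to $U^\eps$ and $U^{\eps'}$, the
bi-Laplacians being regarded as forces. It shows that, as $\eps\to0$, the family
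$U^\eps$ converges in $\cC([0,T];B^{\hd-1}\cap B^{\hd})$ for every $T$. Let $U$ be
the limit.

Each block $U^\eps_j$ converges to $U_j$ in $\cC([0,T];L^2)$. By Fatou's lemma,
$U$ satisfies \eqref{unif} with $\eps=0$, hence \eqref{glob}. In particular the
series $\sum_jU_j$ converges in $X$ uniformly on $[0,T]$, so that
$U\in\cC(\R_+;X)$. By interpolation, $U^\eps\to U$ in $\cC([0,T];B^{\hd+\frac12})$.
Therefore $\nabla U^\eps$ and $\cA u^\eps$ converge in
$\cC([0,T];B^{\hd-\frac32})$. Since $\hd-\frac32>-\hd$, the estimates \eqref{prod}
and \eqref{comp} allow us to pass to the limit in \eqref{Se}, and $U$ solves
\eqref{S}. The argument for \eqref{boot} also applies when $\eps=0$, so $U$ is
admissible and satisfies \eqref{small} on every $[0,T]$.

\subsubsection*{Third step: uniqueness}

Let $V\in\cC([t_0,t_1];X)$ solve \eqref{S} with $V(t_0)=U(t_0)$. Then
$\eta\|V(t_0)\|_X\le\delta/2$, and the equations show that $\Gamma_V$ is bounded
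on $[t_0,t_1]$. Hence $V$ is admissible on some interval $[t_0,t_0']$ with
$t_0'>t_0$. Lemma~\ref{lem:stab}, with $s=\hd-1$, gives $V=U$ on this interval.
The argument can be repeated from any time at which $V$ and $U$ agree, and the set
of such times is closed. Thus $V=U$ on $[t_0,t_1]$. \qed

\section{Relaxation limit}\label{sec:limit}

\subsection{Solving the Kapila system}

The constraint $P_+=P_-$ means that $w=0$. In the new unknowns, System \eqref{K}
therefore reads
\begin{equation}\label{SK}
D_ty=0,\qquad D_tr+a\dv u=0,\qquad D_tu+\tau\nabla r+\eta u=0 .
\end{equation}
This is \eqref{S} with $\cA=0$ and with $w$ and its equation deleted. In Sections
\ref{sec:lin} and \ref{sec:proof}, the dissipation due to $w$ and $\cA u$ was used
only to control terms containing $w$ or $\cA u$. Deleting all these terms, we
obtain Proposition~\ref{prop:lin}, Lemma~\ref{lem:stab} and Theorem~\ref{th:U} for
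\eqref{SK}, and we choose the constants so that they serve for both systems. In
particular $r\in L^1(\R_+;B^{\hd+1})$. Since $\rho_\pm=\varrho_\pm(\bar P+r)$,
Proposition~\ref{prop:prod} gives $\rho_\pm-\bar\rho_\pm\in L^1(\R_+;B^{\hd+1})$.
The other assertions of Theorem~\ref{th:K} follow as at the end of
Section~\ref{sec:ref}. \qed

\subsection{Convergence rate}

We prove Theorem~\ref{th:rate}, and we now allow $C$ to depend on $\eta$. Let
$U^\nu=(y^\nu,r^\nu,w^\nu,u^\nu)$ and $(y,r,u)$ be the two solutions in the new
unknowns, and put
\[
W=(y^\nu-y,\ r^\nu-r,\ u^\nu-u).
\]
The triple $(Y,P_+,P_-)$ is also a system of coordinates near the constant state,
and $w=0$ for the solution of \eqref{K}. Hence \eqref{comp} gives
\begin{equation}\label{data}
\|W(0)\|_{s,s+1}+\|w^\nu(0)\|_{s,s+1}\le Ce_0 .
\end{equation}

\subsubsection*{The unknowns of the limit system}

Because $a$ and $\tau$ do not depend on $w$, the triple $(y^\nu,r^\nu,u^\nu)$ is
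an exact solution of \eqref{SK} with the force
\[
g_1=\bigl(0,\ 0,\ \tau(\cA u^\nu-\nabla w^\nu)\bigr).
\]
The first two terms of $\cD$ in \eqref{glob}, and those with the factor
$(\eta\nu)^{-1/2}$, give respectively
\[
\int_0^\infty\|(\cA u^\nu,\nabla w^\nu)\|_{\hd-2,\hd-1}\,dt\le C\nu,\qquad
\int_0^\infty\|(\cA u^\nu,\nabla w^\nu)\|_{\hd-1,\hd}\,dt\le C\sqrt\nu .
\]
By interpolation and \eqref{prod},
$\int_0^\infty\|g_1\|_{s,s+1}\,dt\le C\nu^{\frac{1+\theta}2}$.

The gradients of both solutions belong to
$\cC(\R_+;B^{\hd-2}\cap B^{\hd})\subset\cC(\R_+;B^s)$. Therefore
$\partial_tW+(0,0,\eta(u^\nu-u))\in L^1_{\rm loc}(\R_+;B^s)$, and \eqref{data}
implies that $W\in\cC(\R_+;B^s)$. We may thus apply Lemma~\ref{lem:stab} for
\eqref{SK}, with $V=(y,r,u)$, on every $[0,T]$. It gives
\begin{equation}\label{W}
\sup_{t\ge0}\|W\|_{s,s+1}
+\int_0^\infty\bigl(\|u^\nu-u\|_{B^{s+1}}+\|r^\nu-r\|_{s+2,s+1}\bigr)\,dt
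\le C\bigl(e_0+\nu^{\frac{1+\theta}2}\bigr).
\end{equation}
Since $\|f\|_{B^{s+1}}^2\le\|f\|_{s,s+1}\|f\|_{s+2,s+1}$, the same bound holds for
$\|r^\nu-r\|_{L^2(\R_+;B^{s+1})}$.

\subsubsection*{The pressure gap}

Write the equation of $w^\nu$ as
\[
\partial_tw^\nu+\frac{\bar k}\nu w^\nu
=-\frac{k-\bar k}\nu w^\nu-u^\nu\cdot\nabla w^\nu-b\dv u^\nu .
\]
By \eqref{prod} and \eqref{comp}, the $B^{s+1}$ norm of the right-hand side is at
most $C_2\delta\nu^{-1}\|w^\nu\|_{B^{s+1}}+C$, where $C_2$ does not depend on
$\eta$. We may assume that $C_2\delta\le\bar k/2$. Duhamel's formula and
\eqref{data} then give
\[
\|w^\nu\|_{L^\infty(\R_+;B^{s+1})}\le C(e_0+\nu).
\]
By \eqref{glob} we also have $\|w^\nu\|_{L^1(\R_+;B^{s+1})}\le C\nu$, and
consequently $\|w^\nu\|_{L^2(\R_+;B^{s+1})}\le C(e_0+\nu)$.

Finally, \eqref{comp} and \eqref{chi} yield
\[
\|\alpha^\nu_\pm-\alpha_\pm\|_{B^{s+1}}\le C\|(W,w^\nu)\|_{B^{s+1}},\qquad
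\|\rho^\nu_\pm-\rho_\pm\|_{B^{s+1}}\le C\|(r^\nu-r,w^\nu)\|_{B^{s+1}} .
\]
Together with \eqref{W} and the bounds on $w^\nu$, this proves
Theorem~\ref{th:rate}. \qed

\appendix
\section{Some basic estimates}

\begin{proof}[Proof of Proposition \ref{prop:comm}]
We first show that, for $\vartheta=\pm1$ and $-\hd<m\le\hd+\vartheta$,
\begin{equation}\label{A1}
\sum_j2^{jm}\|[\phi,\ddj]f\|\le C\|\phi\|_{B^{\hd+\vartheta}}\|f\|_{B^{m-\vartheta}} .
\end{equation}
The case $\vartheta=1$ is classical (compare \cite[Section~2.10]{BCD}), and the
same argument covers both cases. Since the norms are $\ell^1$ sums, it suffices to
prove that, for all $p,q\in\mathbb Z$,
\[
\sum_j2^{jm}\|[\phi_p,\ddj]f_q\|\le CM_{pq},\qquad
M_{pq}:=2^{p(\hd+\vartheta)}2^{q(m-\vartheta)}\|\phi_p\|\,\|f_q\| .
\]
Fix a large integer $N$. We use Bernstein's inequalities throughout.

If $p\le q-N$, only the indices $|j-q|\le N$ contribute. The mean value theorem,
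applied under the convolution that defines $\ddj$, gives
$\|[\phi_p,\ddj]f_q\|\le C2^{-j}\|\nabla\phi_p\|_{L^\infty}\|f_q\|$. The sum is
thus at most $C2^{(p-q)(1-\vartheta)}M_{pq}\le CM_{pq}$.

If $p>q-N$, we bound the two halves of the commutator separately.
\begin{itemize}
\item The term $\phi_p\ddj f_q$ vanishes unless $|j-q|\le N$, and its norm is at
most $C2^{qd/2}\|\phi_p\|\|f_q\|$. It contributes
$C2^{(q-p)(\hd+\vartheta)}M_{pq}$.
\item If $p\ge q+N$, the term $\ddj(\phi_pf_q)$ vanishes unless $|j-p|\le N$, and
it obeys the same bound. It contributes $C2^{(q-p)(\hd+\vartheta-m)}M_{pq}$.
\item If $|p-q|<N$, the term $\ddj(\phi_pf_q)$ vanishes unless $j\le p+2N$, and its
norm is at most $C2^{jd/2}\|\phi_pf_q\|_{L^1}\le C2^{jd/2}\|\phi_p\|\|f_q\|$. Since
$m+\hd>0$, it contributes $CM_{pq}$.
\end{itemize}
As $\hd+\vartheta\ge0$ and $\hd+\vartheta-m\ge0$, this proves \eqref{A1}.

Now $\ell_j^sh_j^\sigma=\max(2^{js},2^{j\sigma})\le\max(2^{js},2^{j(s+2)})$.
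Inequality \eqref{com2} follows from \eqref{A1} with $(m,\vartheta)=(s,1)$ and
$(\sigma,1)$. For \eqref{com1}, split $f$ into $f^\ell=\sum_{q\le0}f_q$ and
$f^h=f-f^\ell$. Apply \eqref{A1} to $f^\ell$ with $(m,\vartheta)=(s,-1)$ and
$(s+2,1)$, and to $f^h$ with $(m,\vartheta)=(s,1)$ and $(\sigma,1)$. All these
pairs are allowed by \eqref{range}. The resulting bound is
\[
C\|\phi\|_X\bigl(\|f^\ell\|_{B^{s+1}}+\|f^h\|_{B^{s-1}}+\|f^h\|_{B^{\sigma-1}}\bigr)
\le C\|\phi\|_X\|f\|_{s+1,\sigma-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:div}
Let $\cL,f,g\ge0$ be measurable functions on $[0,T]$, with $\cL^2$ absolutely
continuous, $f$ integrable and $g=0$ wherever $\cL=0$. If
$\frac12\frac d{dt}\cL^2+g\cL\le f\cL$ almost everywhere, then
\[
\cL(t)+\int_0^tg\le\cL(0)+\int_0^tf\qquad\text{for all }t\in[0,T].
\]
\end{lemma}

\begin{proof}
Divide by $\cL_n=(\cL^2+1/n)^{1/2}$ and integrate. This gives
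$\cL_n(t)+\int_0^tg\cL/\cL_n\le\cL_n(0)+\int_0^tf$. Then let $n\to\infty$, using
monotone convergence.
\end{proof}

\end{document}
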